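# A short proof of the abundance of observable Lyapunov irregular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiriki, Li, Nakano and Soma found a surface diffeomorphism with a robust homoclinic tangency that is approximated by uncountably many non-conjugate maps whose Lyapunov exponents fail to exist on an open set. We give a short, explicit proof of their full theorem. It does not use the Colli–Vargas construction, and it needs no estimates on products of derivatives, because our return maps are exact similarities. It also gives more: the perturbations are $C^\infty$-small, and the exponent fails to exist for every nonzero vector.

## 1. Introduction

Let $f$ be a diffeomorphism of a closed surface $M$. A point $z$ is *Lyapunov irregular for* a nonzero vector $v\in T_zM$ if $\frac1n\log|Df^n(z)v|$ has no limit. It is *Birkhoff regular* if $\frac1n\sum_{j<n}\Phi(f^jz)$ converges for every continuous $\Phi:M\to\mathbb R$, and *Birkhoff irregular* otherwise. A *Newhouse open set* is an open subset of $\mathrm{Diff}^r(M)$ on which the continuation of some basic set always has a homoclinic tangency.

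**Theorem 1.** *Every closed surface $M$ has a $C^\infty$ diffeomorphism $g$, lying in a Newhouse open set of $\mathrm{Diff}^r(M)$ for all $2\le r\le\infty$, with the following property. Every $C^\infty$ neighbourhood $\mathcal O$ of $g$ contains disjoint uncountable sets $\mathcal R$ and $\mathcal I$ such that, with $\mathcal L=\mathcal R\cup\mathcal I$:*

1. *no two distinct elements of $\mathcal L$ are topologically conjugate;*
2. *each $f\in\mathcal L$ has an open disc $U_f$ all of whose points are Lyapunov irregular for every nonzero vector;*
3. *all points of $U_f$ are Birkhoff regular if $f\in\mathcal R$, and all are Birkhoff irregular if $f\in\mathcal I$.*

### Previous results

Ott and Yorke [OY] found an open set of Lyapunov irregular points for a figure-eight flow. Kiriki, Li, Nakano and Soma [KLNS1, Theorem A] proved Theorem 1 for $C^r$ neighbourhoods with $2\le r<\infty$, and with (2) only for an open cone of vectors.

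Their proof starts from the wandering domain theorem of Colli and Vargas [CV], which rests on linking, linear growth and critical chain lemmas for thick Cantor sets. Five further lemmas then control the quadratic term of the return maps and its effect on products of derivatives.

The same authors recently obtained (2) on a dense subset of the dissipative Newhouse domain, again for finite $r$ and a cone of vectors [KLNS2]. That proof modifies the construction of Kiriki and Soma [KS] and needs further derivative estimates.

### What is new

The main contribution is the proof in Sections 2–4. The case $r=\infty$ and the passage to all nonzero vectors come at no extra cost. Both were left open in the remarks of [KLNS1, §1].

The theorem leaves us free to choose $g$. Like [CV] and [KLNS1], we take a thick affine horseshoe with a fold, but we give the fold a flat piece. There $g$ is the quarter turn $J(x,y)=(-y,x)$, and both fixed points of the horseshoe have a whole arc of homoclinic tangencies. This removes both difficult steps.

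* The tangencies to be visited need not be sought in Cantor sets. We take the points with $x=2^{-k}$ on the arcs.
* There is no quadratic term. If $A=\mathrm{diag}(\sigma,\lambda)$ is the derivative on the horseshoe, the entire derivative computation is the identity
$$AJA=\sigma\lambda\,J. \tag{1}$$

Several ideas are borrowed. A quarter turn as transition map appears in the figure-eight example of Guarino, Guihéneuf and Santiago [GGS], for which [KLNS1, §3] proves irregularity for all nonzero vectors. Joining orbit segments by infinitely many small shifts, and steering time averages by the itinerary, come from [CV]. The counting argument in §4.3 is a variant of the one in [KLNS1, §4.4].

Section 5 is an independent complement and is not used for Theorem 1. It shows that the method also applies to non-affine maps, and it extends the density theorem of [KLNS2] to all nonzero vectors.

### Two classical facts

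These are used only to define $g$ and to place it in a Newhouse open set. The Colli–Vargas model needs them for the same purpose.

**Disc theorem** [H, Ch. 8, §3]. An orientation-preserving smooth embedding into $\mathbb R^2$ of a finite disjoint union of smooth closed discs in $\mathbb R^2$ extends to a compactly supported diffeomorphism of $\mathbb R^2$.

**Newhouse's criterion** ([N]; see [PT, Chs. 4 and 6]). Suppose that the stable and unstable foliations of a horseshoe $\Lambda$ are quadratically tangent along a curve transverse to both. Suppose that compact pieces of $W^s(\Lambda)$ and $W^u(\Lambda)$ cut this curve in two Cantor sets whose thicknesses have product greater than $1$ and whose convex hulls have strictly interlaced endpoints. Then, for every $C^2$-close diffeomorphism, the continuation of $\Lambda$ has a homoclinic tangency.

For a Cantor set obtained by repeatedly deleting a fixed middle proportion, the thickness is the length of one of the two remaining intervals divided by the length of the gap between them.

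## 2. The map $g$

Put $\sigma=20/9$ and $\lambda=1/5$, so that $\sigma^2\lambda=80/81<1$. Consider the rectangles
$$V_{-1}=[-1,-\tfrac1{10}]\times[-1,1],\qquad V_0=[-\tfrac1{20},\tfrac1{20}]\times[-1,1],\qquad V_1=[\tfrac1{10},1]\times[-1,1],$$
and let $\widehat V_i$ be the closed $\frac1{100}$-neighbourhood of $V_i$.

For $s=\pm1$ define
$$g_s(x,y)=(\alpha_s(x),\beta_s(y)),\qquad \alpha_s(x)=s+\sigma(x-s),\qquad \beta_s(y)=-s+\lambda(y+s).$$
This map has derivative $A$ and fixes $p_s=(s,-s)$. Both $\alpha_s^{-1}$ and $\beta_s$ map $[-1,1]$ into itself, and $V_s=\alpha_s^{-1}([-1,1])\times[-1,1]$.

Let $c=-1/40$ and $\mu=1/200$. Choose a smooth function $\varphi$ with $\varphi(x)=\mu-(x-c)^2$ near $c$ and $\varphi(x)=0$ for $x\ge0$. Define
$$g_0(x,y)=(\varphi(x)-y,\;x).$$
Thus $g_0=J$ for $x\geq 0$.

The three maps $g_i$ are orientation-preserving diffeomorphisms of the plane. The sets $\widehat V_i$ are disjoint. So are their images $g_i(\widehat V_i)$, as the second coordinate shows. Applying the disc theorem to slightly larger smooth discs, we get a compactly supported diffeomorphism $g$ of $\mathbb R^2$ with
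$$g=g_i\quad\text{on }\widehat V_i,\qquad i=-1,0,1.$$
Identify $\mathbb R^2$ with a chart of $M$ and extend $g$ by the identity. The orbits studied in Sections 3 and 4 stay in $[-2,2]^2$, so we may measure their tangent vectors in the Euclidean norm.

**The map $g$ lies in a Newhouse open set.** The maximal invariant set in $V_{-1}\cup V_1$ is an affine horseshoe $\Lambda=K\times K'$ containing $p_{\pm1}$. Here $K$ and $K'$ are the middle Cantor sets in $[-1,1]$ with first gaps $(-\frac1{10},\frac1{10})$ and $(-\frac35,\frac35)$. Their thicknesses are $9/2$ and $1/3$.

The segments $\{x\}\times[-1,1]$ with $x\in K$ lie in $W^s(\Lambda)$. The segments $[-1,1]\times\{y\}$ with $y\in K'$ lie in $W^u(\Lambda)$. Near $x=c$, the map $g$ sends horizontal lines to the parabolas
$$t\mapsto(\mu-y-(t-c)^2,\;t),$$
which are quadratically tangent to the verticals along $\mathbb R\times\{c\}$. The two Cantor sets on this line are $K$ and $\mu-K'$. Their hulls $[-1,1]$ and $[\mu-1,\mu+1]$ are interlaced, and the product of their thicknesses is $3/2$. So Newhouse's criterion applies.

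## 3. The perturbations

Let $N\ge5$ be a large integer. For $k\ge N$ choose any signs $s_k\in\{-1,1\}$ and any integers
$$m_k\in\{2^k,\,2^k+1\},$$
and put $a_k=2^{-k}$. We build an orbit whose $k$-th block consists of $m_k$ steps in $V_{s_k}$, one quarter turn at $x=a_k$, and $m_k$ more steps in $V_{s_k}$.

### A pseudo-orbit

Define points $z_k=(x_k,y_k)\in[-1,1]^2$ by
$$x_k=\alpha_{s_k}^{-m_k}(a_k),\qquad y_N=0,\qquad y_{k+1}=\beta_{s_k}^{m_k}(a_k).$$
Fix $k$, write $s=s_k$ and $m=m_k$, and set
$$q_k=\big(a_k,\ \beta_s^m(y_k)\big),\qquad q_k'=\big(\alpha_s^{-m}(x_{k+1}),\ a_k\big).$$
For $0\le j\le m$ we have
$$g_s^j(z_k)=\big(\alpha_s^{j-m}(a_k),\ \beta_s^j(y_k)\big),\qquad g_s^j(q_k')=\big(\alpha_s^{j-m}(x_{k+1}),\ \beta_s^j(a_k)\big). \tag{2}$$
These points lie in $V_s$ when $j<m$. Hence $g^m(z_k)=q_k\in V_0$ and $g^m(q_k')=z_{k+1}$.

The only error is at the quarter turn. There $q_k'=g(q_k)+(e_k,0)$, where
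$$e_k=\alpha_s^{-m}(x_{k+1})+\beta_s^m(y_k)=\sigma^{-m}(x_{k+1}-s)+\lambda^m(y_k+s).$$
In particular $|e_k|\le4\cdot2^{-2^k}$.

### Removing the errors

Fix a smooth function $\chi$ supported in $(-\frac14,\frac14)$ and equal to $1$ on $[-\frac18,\frac18]$. Define
$$\psi(x)=\sum_{k\ge N}e_k\,\chi(2^kx-1),\qquad f(x,y)=g(x,y)+\big(\psi(x)\chi(y/16),\ 0\big),$$
and let $f=g$ outside the chart. For every integer $r$,
$$\|\psi\|_{C^r}\le 4\|\chi\|_{C^r}\sum_{k\ge N}2^{rk-2^k}.$$
So $f$ is smooth, and $f\to g$ in $C^\infty$ as $N\to\infty$, uniformly in the choices of $s_k$ and $m_k$. Fix $N$ so large that all these maps are diffeomorphisms in $\mathcal O$ and
$$\sigma(\sigma^2\lambda)^{2^k}<2^{-k-3}\qquad(k\ge N). \tag{3}$$

The terms of $\psi$ have disjoint supports, all contained in $[0,\frac1{20}]$. Therefore $f=g$ on $\widehat V_{\pm1}$, and
$$f(q_k+w)=q_k'+Jw\qquad\text{for }|w|\le2^{-k-3}. \tag{4}$$

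### The return maps

Let $B_k$ be the open disc with centre $z_k$ and radius $(\sigma\lambda)^{2^k}$.

**Lemma 2.** *If $z_k+w\in B_k$, then its first $2m_k+1$ iterates under $f$ stay within $2^{-k-3}$ of those of $z_k$, and*
$$f^{2m_k+1}(z_k+w)=z_{k+1}+(\sigma\lambda)^{m_k}Jw\ \in B_{k+1}. \tag{5}$$

*Proof.* Write $m=m_k$. For $0\le j\le m$ consider the vectors
$$A^jw\qquad\text{and}\qquad A^jJA^mw=(\sigma\lambda)^jJA^{m-j}w,$$
where the equality follows from (1). They have length at most $\sigma^m|w|$. By (3), this is less than $2^{-k-3}$, which is less than $\frac1{100}$.

By (2) and (4), and since $f=g_s$ on $\widehat V_s$ for $s=\pm1$, these vectors are therefore the successive displacements of the orbit of $z_k+w$ from that of $z_k$. The last one is $(\sigma\lambda)^mJw$. Its length is less than $(\sigma\lambda)^{2^{k+1}}$, the radius of $B_{k+1}$. ∎

## 4. Proof of Theorem 1

Let $U_f=B_N$, and put
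$$d_k=m_N+\dots+m_{k-1},\qquad t_k=2d_k+k-N.$$
Then $f^{t_k}(U_f)\subset B_k$ by Lemma 2. As $k\to\infty$, we have $m_k\sim d_k\sim2^k$ and $t_k\sim2^{k+1}$.

### 4.1. Lyapunov exponents

Let $z\in U_f$ and $v=(v_1,v_2)\ne0$. By Lemma 2,
$$Df^{t_k}(z)=(\sigma\lambda)^{d_k}J^{k-N},\qquad Df^{t_k+m_k}(z)=(\sigma\lambda)^{d_k}A^{m_k}J^{k-N}.$$
Since $J$ is an isometry, the first formula gives
$$\frac1{t_k}\log|Df^{t_k}(z)v|\longrightarrow\frac12\log(\sigma\lambda).$$

For all $k$ of a suitable parity, the first coordinate of $J^{k-N}v$ has absolute value $\max(|v_1|,|v_2|)$. For these $k$, the length $|A^{m_k}J^{k-N}v|$ lies between $\sigma^{m_k}|v|/2$ and $\sigma^{m_k}|v|$. Along them, the second formula gives
$$\frac1{t_k+m_k}\log|Df^{t_k+m_k}(z)v|\longrightarrow\frac13\log(\sigma^2\lambda).$$

The two limits differ by $\frac16\log(\sigma/\lambda)\neq0$. This proves assertion (2) of the theorem for every choice of $(s_k)$ and $(m_k)$.

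### 4.2. Time averages

Both points in formula (2) are within $2\sigma^{j-m}+2\lambda^j$ of $p_s$. The sum of these bounds over $0\le j\le m$ is bounded independently of $m$. The displacements in Lemma 2 add at most $(2m_k+1)2^{-k-3}<1$ over a block. So there is a constant $C$ such that
$$\sum_{t_k\le n<t_{k+1}}|f^n(z)-p_{s_k}|\le C\qquad(z\in U_f,\ k\ge N). \tag{6}$$
We use two choices of signs, leaving $(m_k)$ free in both.

*The regular family: $s_k=1$ for all $k$.* By (6), $\sum_{n<T}|f^n(z)-p_1|=O(\log T)$. Thus the orbit lies outside any given neighbourhood of $p_1$ only at a set of times of density zero. The averages of every continuous $\Phi$ therefore converge to $\Phi(p_1)$.

*The irregular family: $s_k=(-1)^k$.* Let $\Phi$ be continuous on $M$, with $\Phi(x,y)=x$ on $[-2,2]^2$. By (6), its mean along the block $t_k\le n<t_{k+1}$ is $(-1)^k+o(1)$. If the Birkhoff averages converged, these block means would converge too, because $t_{k+1}/t_k\to2$. So every point of $U_f$ is Birkhoff irregular.

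### 4.3. Conjugacy classes

Fix one of the two families. Write $f_{\mathbf m}$ and $U_{\mathbf m}$ for the map and the disc given by $\mathbf m=(m_k)$. Let $\delta>0$ be the distance in $M$ between $\widehat V_0$ and $\widehat V_{-1}\cup\widehat V_1$.

An orbit starting in $U_{\mathbf m}$ lies in $\widehat V_0$ at the times $t_k+m_k$, and in $\widehat V_{-1}\cup\widehat V_1$ at all other times. The times $t_k+m_k$ determine $\mathbf m$. Hence, if $\mathbf m\ne\mathbf m'$,
$$\sup_{n\ge0}\ \operatorname{dist}\big(f_{\mathbf m}^n(z),f_{\mathbf m'}^n(z')\big)\ge\delta\qquad(z\in U_{\mathbf m},\ z'\in U_{\mathbf m'}). \tag{7}$$

Suppose that $f_{\mathbf m}=h_{\mathbf m}Fh_{\mathbf m}^{-1}$ for a single map $F$ and uncountably many $\mathbf m$, where the $h_{\mathbf m}$ are homeomorphisms. Since $M$ is separable, uncountably many of the open sets $h_{\mathbf m}^{-1}(U_{\mathbf m})$ contain a common point $\zeta$. Since $C^0(M,M)$ is separable, two of the corresponding homeomorphisms $h_{\mathbf m},h_{\mathbf m'}$ are at uniform distance less than $\delta$. The orbits $h_{\mathbf m}(F^n\zeta)$ and $h_{\mathbf m'}(F^n\zeta)$ then contradict (7).

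So each conjugacy class contains $f_{\mathbf m}$ for only countably many $\mathbf m$. There are uncountably many sequences $\mathbf m$. Thus the sets $X$ and $Y$ of classes met by the regular and the irregular family are both uncountable.

Choose disjoint uncountable subsets $X'\subset X$ and $Y'\subset Y$: split $X\cap Y$ in two if it is uncountable, and discard it otherwise. Let $\mathcal R$ consist of one map of the regular family from each class in $X'$. Let $\mathcal I$ consist of one map of the irregular family from each class in $Y'$. Assertions (1) and (3) follow, and Theorem 1 is proved. ∎

## 5. Complement: arbitrary arcs of tangency

For the Lyapunov statement, neither the affine horseshoe nor the exact quarter turn is essential. Call a periodic saddle *dissipative* if the product of its multipliers has modulus less than $1$. The notation of this section is independent of the previous ones.

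**Proposition 3.** *Let $g\in\mathrm{Diff}^\infty(M)$ have a smoothly linearizable dissipative periodic saddle whose stable and unstable manifolds coincide along an arc. Then $g$ is a $C^\infty$ limit of diffeomorphisms having a nonempty open set of points that are Lyapunov irregular for every nonzero vector.*

*Proof.* Let $P$ be the period. Take a small linearizing chart, disjoint from its first $P-1$ images, in which $g^P=A=\mathrm{diag}(\pm\sigma,\pm\lambda)$ with $0<\lambda<1<\sigma$ and $\sigma\lambda<1$. After rescaling the axes, the chart contains $[-2,2]^2$, and some iterate $G=g^L$ sends $(1,0)$ to $(0,1)$ and the nearby part of the $x$-axis into the $y$-axis. So near $(1,0)$,
$$G(x,y)=\big(y\,b(x,y),\ c(x,y)\big)$$
with $b,c$ smooth. Here $b(1,0)\ne0$ because $DG$ is invertible.

*The open set.* Choose $\theta>1$ with $\sigma^\theta\lambda<1$. Put $n_k=2\lfloor\theta^k\rfloor$ and $a_k=1+2^{-k}$. Both $\sigma^{-n_k}$ and $\sigma^{n_{k+1}}\lambda^{n_k}$ decay faster than any exponential in $k$.

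The point $G(a_k,0)$ is at distance at least $\mathrm{const}\cdot2^{-k}$ from the other points of its sequence. For large $N$, a sum of bump functions as in Section 3 therefore gives a diffeomorphism $h$ which, for every $k\ge N$, is the translation by $(\sigma^{-n_{k+1}}a_{k+1},0)$ on the disc of radius $3^{-k}$ about $G(a_k,0)$. As $N\to\infty$, it tends to the identity in $C^\infty$ and its support shrinks to $(0,1)$.

Let $f=h\circ g$ and $E_k=\{|x-a_k|<4^{-k},\ |y|<2\lambda^{n_k}\}$. For large $N$ and $k\geq N$, the set $G(E_k)$ lies in the $k$-th disc. Among the first $L+Pn_{k+1}$ steps of an orbit starting in $E_k$, only the $L$-th meets the support of $h$. Indeed, $(1,0)$ is not periodic for $g$, and the later iterates that lie in the chart have $|y|\le\lambda+o(1)$. Hence, on $E_k$,
$$f^{L+Pn_{k+1}}(x,y)=\big(a_{k+1}+\sigma^{n_{k+1}}y\,b(x,y),\ \lambda^{n_{k+1}}c(x,y)\big)\in E_{k+1}.$$

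*Irregularity.* Take a nonzero vector at a point of $E_N$. Let $v_k=(u_k,w_k)$ be its image on arrival in $E_k$, and put $v_k'=(u_k',w_k')=DG\,v_k$. Then $|v_k'|$ is comparable to $|v_k|$, and
$$v_{k+1}=A^{n_{k+1}}v_k',\qquad u_k'=O(\lambda^{n_k})\,u_k+\big(b(1,0)+o(1)\big)w_k. \tag{8}$$
Since $w_k=O(\lambda^{n_k}|v_{k-1}|)$ and $\sigma^{n_{k+1}}\lambda^{n_k}\to0$, we get $|v_{k+1}|=o(|v_k|+|v_{k-1}|)$. So the sequence $(v_k)$ is bounded.

Suppose the exponent exists, and write it as $\frac1P\log\kappa$. Then $0<\kappa\le1$. Put $n=n_{k+1}$, and let $\approx$ denote equality up to a factor $e^{o(n)}$. The total time taken to reach $E_{k+1}$ is $O(n)$, so
$$|A^jv_k'|\approx\kappa^j|v_k|\qquad(j=0,\ n/2,\ n).$$
The case $j=n$ gives
$$|u_k'|\le(\kappa/\sigma)^ne^{o(n)}|v_k|. \tag{9}$$

By (9), the first coordinate of $A^jv_k'$ is negligible for $j=0$ and $j=n/2$. These two cases give $|w_k'|\approx|v_k|$ and $\lambda^{n/2}|w_k'|\approx\kappa^{n/2}|v_k|$. Hence $\kappa=\lambda$, and
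$$|w_{k+1}|=\lambda^n|w_k'|\approx|v_{k+1}|.$$
Now (8) gives $|u_{k+1}'|\approx|v_{k+1}|$, which contradicts (9) at index $k+1$. ∎

**Corollary 4.** *Let $2\le r<\infty$. Every $C^r$ surface diffeomorphism with a homoclinic tangency of a dissipative saddle is a $C^r$ limit of diffeomorphisms having a nonempty open set of points that are Lyapunov irregular for every nonzero vector. In particular, such maps are dense in the dissipative Newhouse domain, where these tangencies are dense.*

*Proof.* By the theorem of Gonchenko, Turaev and Shilnikov [GTS] (see also [K, §2]), the given map is a $C^r$ limit of $C^\infty$ diffeomorphisms having a dissipative saddle with a homoclinic tangency of order greater than $r$. At such a tangency, the unstable manifold is the graph over the stable manifold of a function with zero $r$-jet. Cutting this function off near the tangency is a $C^r$-small perturbation, and it creates a common arc.

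Next make $\log\lambda/\log\sigma$ irrational by a $C^\infty$-small perturbation near the saddle. Compact pieces of the invariant manifolds move only slightly in $C^\infty$, so a further small perturbation near the arc restores a common subarc. The saddle is now nonresonant, hence smoothly linearizable by Sternberg's theorem [S]. Proposition 3 applies. ∎
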